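\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\ddt{\frac{\dd}{\dd t}}
\def\dist{{\rm dist}}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{{\mathbb{T}^2}}
\def\RR{\mathcal{R}}
\def\uu{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\de{\partial}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[The subcritical SQG attractor in the scale-invariant space]{A short construction of the subcritical SQG attractor in the scale-invariant Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coti Zelati's theorem that the forced subcritical SQG equation has a global attractor in the scale-invariant space $H^{2-\gamma}$. The equation, evaluated at a single maximum point, turns the $L^2$ bound into an $L^\infty$ bound, and one application of Duhamel's formula turns the latter into an $H^2$ bound. No De Giorgi iteration, finite differences, or fractional product and commutator estimates are needed. The argument also raises the regularity of the attractor from $H^{2-\gamma/2}$ to $H^2$, which is sharp.
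\end{abstract}

\maketitle

\section{Introduction}

The surface quasi-geostrophic (SQG) equation models the temperature $\theta$ on the boundary of a rapidly rotating stratified fluid \cite{CMT94}. On the torus $\TT=\R^2/\ZZ^2$, with fractional dissipation and a steady force $f$, it takes the form
\begin{equation}\tag{SQG$_\gamma$}\label{eq:SQG}
\begin{cases}
\de_t\theta+\uu\cdot\nabla\theta+\Lambda^\gamma\theta=f,\\
\uu=\RR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\\
\theta(0)=\theta_0,
\end{cases}
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$, and $\theta_0$ and $f$ have zero mean. We work in the \emph{subcritical} range $\gamma\in(1,2)$, where \eqref{eq:SQG} generates a semigroup $S_\gamma(t)$ on $H^{2-\gamma}$. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
Let $\gamma\in(1,2)$ and $f\in L^\infty\cap H^{2-\gamma}$. There is a unique nonempty compact set $A_\gamma\subset H^{2-\gamma}$ such that $S_\gamma(t)A_\gamma=A_\gamma$ for all $t\geq0$ and
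\begin{equation}\label{eq:attr}
\lim_{t\to\infty}\dist_{H^{2-\gamma}}(S_\gamma(t)B,A_\gamma)=0
\end{equation}
for all bounded sets $B\subset H^{2-\gamma}$. This global attractor is bounded in $H^2$, and hence in $H^{2-\gamma/2}$. Moreover, \eqref{eq:attr} remains true if $B\subset H^{2-\gamma}$ is only bounded in $L^2$.
\end{theorem}

Here $\dist_X(B,C)=\sup_{b\in B}\inf_{c\in C}\|b-c\|_X$. With the bound in $H^{2-\gamma/2}$, this is the main theorem of Coti Zelati \cite[Theorem 1.1]{CZ18}. A few more lines, which are not needed for Theorem \ref{thm:main}, show that $H^2$ is the exact regularity of the attractor.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem \ref{thm:main}, the set $A_\gamma-\Lambda^{-\gamma}f$ is bounded in $H^{2+\sigma}$ for every $\sigma\in(0,\gamma-1)$. The attractor is compact in $H^2$, and \eqref{eq:attr} holds with $\dist_{H^2}$ in place of $\dist_{H^{2-\gamma}}$. For some $f\in L^\infty\cap H^{2-\gamma}$, no element of $A_\gamma$ lies in any $H^s$ with $s>2$.
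\end{theorem}

Attractors for the subcritical equation go back to Berselli \cite{B02}, who worked in a weak topology. Ju \cite{J05} obtained a strong attractor in $H^s$ for $s>2-\gamma$, by means of $L^p$ decay and fractional calculus inequalities, and announced the endpoint $s=2-\gamma$ in the abstract \cite{J06}. The proof of the endpoint case in \cite{CZ18} builds on techniques developed for the critical equation $\gamma=1$ in \cite{CCZV16,CTV15,CV12}. We list the difficulties it has to face, together with the way they are handled here.

\medskip

\noindent$\diamond$ Scaling invariance: the $H^{2-\gamma}$ norm is critical, so the usual energy estimate at that level closes only for small data. In \cite{CZ18} this is overcome by a new differential inequality, derived from pointwise bounds on finite differences of $\theta$ and $\uu$. We never estimate the evolution of this norm. Our absorbing set comes from the chain $L^2\to L^\infty\to H^2$.

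\medskip

\noindent$\diamond$ Maximum principles: the data are unbounded, so an $L^\infty$ bound must be created by the flow. In \cite{CZ18} it is imported from the De Giorgi iteration of Cheskidov and Dai \cite{CD15}. Since $f$ is bounded, it is enough to look at a point where $t|\theta|$ is largest (Theorem \ref{thm:Linf}). The lower bound on $\Lambda^\gamma\theta$ that we prove and use there is the idea behind the $L^\infty$ decay estimate of C\'ordoba and C\'ordoba \cite{CC04}; see also \cite{CV12}.

\medskip

\noindent$\diamond$ Sobolev estimates: \cite{CZ18} first reaches $H^{2-\gamma}$, and then $H^{2-\gamma/2}$ through a commutator estimate and the uniform Gronwall lemma. We reach $H^2$ in one step (Theorem \ref{thm:H2}). The point is that, for bounded $\theta$, the ordinary Leibniz rule controls $\uu\cdot\nabla\theta$ \emph{linearly} in $\|\theta\|_{H^2}$, with a loss of fewer than $\gamma$ derivatives. The radius we obtain is polynomial in the size of $f$, while that of \cite{CZ18} is exponential. Treating subcritical SQG as a semilinear equation controlled by its maximum principle is not new, see for instance \cite{DKS15}, and time-weighted norms go back to Fujita and Kato \cite{FK64}.

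\medskip

\noindent$\diamond$ Continuity: to obtain invariance, \cite{CZ18} proves a Lipschitz estimate in $H^{2-\gamma}$, using fractional product and commutator inequalities. Once a compact absorbing set is known, continuity in $L^2$ suffices (Proposition \ref{prop:cont}). The same $L^2$ estimate allows us to prove all a priori bounds for smooth solutions only.

\medskip

Our constants are not uniform as $\gamma\to1^+$, and we do not revisit the companion results of \cite{CZ18} on the critical limit and on weak solutions.

\subsection*{Organization of the paper}
Section \ref{sec:dyn} fixes the setting and contains the $L^\infty$ bound. The $H^2$ bound is the subject of Section \ref{sec:sob}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:glob}.

\section{The subcritical SQG semigroup}\label{sec:dyn}

We write $H^s$ for the space of mean-free distributions on $\TT$ with norm $\|\varphi\|_{H^s}=\|\Lambda^s\varphi\|_{L^2}$. This norm increases with $s$, and the $L^p$ norm increases with $p$. As in \cite[Section 2]{CZ18}, the semigroup is defined by the well-posedness theory of \cite{CW99,Dong10,Ju07,R95}: for $f\in L^\infty\cap H^{2-\gamma}$ and $\theta_0\in H^{2-\gamma}$, problem \eqref{eq:SQG} has a unique global solution $\theta(t)=S_\gamma(t)\theta_0$ with
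\begin{equation}\label{eq:class}
\theta\in C([0,T];H^{2-\gamma})\cap L^2(0,T;H^{2-\gamma/2}),\qquad\forall T>0.
\end{equation}
If $\theta_0$ and $f$ are smooth, then $\theta$ is smooth on $\TT\times[0,\infty)$ \cite{CW99,R95}. These two qualitative facts are all that we borrow from the theory of SQG.

We also use three textbook tools. The first is the boundedness of $\RR^\perp$ on $L^p$ for $1<p<\infty$. The second is the Sobolev inequality for mean-free functions, together with its dual,
\begin{equation}\label{eq:sobolev}
\|\varphi\|_{L^{2/(1-\eps)}}\leq c\|\varphi\|_{H^{\eps}},\qquad
\|\varphi\|_{H^{-\eps}}\leq c\|\varphi\|_{L^{2/(1+\eps)}},\qquad 0<\eps<1.
\end{equation}
The third is the formula, valid for smooth periodic $\varphi$ with a constant $c_\gamma>0$,
\begin{equation}\label{eq:kernel}
\Lambda^\gamma\varphi(x)=c_\gamma\,\mathrm{P.V.}\int_{\R^2}\frac{\varphi(x)-\varphi(x+y)}{|y|^{2+\gamma}}\,\dd y.
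\end{equation}

\subsection*{Constants and notation}
The constants $c,c_0,c_1$ depend only on $\gamma$ and on the exponents $\eps,\sigma$ when these are present. The value of $c$ may vary from one occurrence to the next. We set
\[
F=1+\|f\|_{L^\infty}+\|f\|_{H^{2-\gamma}},\qquad t_0=\log\big(1+\|\theta_0\|_{L^2}^2\big).
\]

\subsection{$L^\infty$ bounds}
Let $\theta$ be a smooth solution. Since $\uu$ is divergence-free, multiplying \eqref{eq:SQG} by $\theta$ gives $\ddt\|\theta\|_{L^2}^2+\|\theta\|_{L^2}^2\leq\|f\|_{L^2}^2$. Therefore
\begin{equation}\label{eq:L2}
\|\theta(t)\|_{L^2}^2\leq \e^{-t}\|\theta_0\|_{L^2}^2+\|f\|_{L^2}^2\leq F^2,\qquad\forall t\geq t_0.
\end{equation}
One unit of time later, a bound of the same size holds pointwise.

\begin{theorem}\label{thm:Linf}
There is $c_0\geq1$ such that, whenever $\theta_0$ and $f$ are smooth,
\[
\|\theta(t)\|_{L^\infty}\leq c_0F,\qquad\forall t\geq t_0+1.
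\]
\end{theorem}

\begin{proof}
By \eqref{eq:L2} and a translation in time, it suffices to assume $\|\theta(t)\|_{L^2}\leq F$ on $[0,1]$ and to prove that
\[
K:=\max_{\TT\times[0,1]}t|\theta(x,t)|\leq c_0F.
\]
Suppose that $K>2F$. The maximum is attained at a point $(\bar x,\bar t)$ with $\bar t>0$, and we put $m=K/\bar t\geq K$. We may assume $\theta(\bar x,\bar t)=m$; otherwise we argue with $-\theta$, keeping the drift $\uu$ and replacing $f$ by $-f$. At this point $\nabla\theta=0$ and $\de_t(t\theta)\geq0$, that is, $-\de_t\theta\leq m/\bar t=m^2/K$. Since $F\leq K\leq m^2/K$, the equation yields
\begin{equation}\label{eq:upper}
\Lambda^\gamma\theta(\bar x,\bar t)\leq F+\frac{m^2}{K}\leq\frac{2m^2}{K}.
\end{equation}
On the other hand, the integrand in \eqref{eq:kernel} is nonnegative at a maximum. We keep only the square $Q$ centered at the origin with side $r=2F/m<1$. On $Q$ we have $|y|\leq r$, and the Cauchy--Schwarz inequality gives $\int_Q|\theta(\bar x+y,\bar t)|\,\dd y\leq rF=mr^2/2$. Hence
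\begin{equation}\label{eq:lower}
\Lambda^\gamma\theta(\bar x,\bar t)\geq\frac{c_\gamma}{r^{2+\gamma}}\int_Q\big[m-\theta(\bar x+y,\bar t)\big]\dd y
\geq\frac{c_\gamma m}{2r^\gamma}\geq\frac{c_\gamma m}{2r}=\frac{c_\gamma m^2}{4F}.
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower}, we find $K\leq8F/c_\gamma$. Thus we can take $c_0=\max\{2,8/c_\gamma\}$.
\end{proof}

\section{Sobolev estimates via Duhamel's formula}\label{sec:sob}

After one more unit of time, the $L^\infty$ bound becomes an $H^2$ bound.

\begin{theorem}\label{thm:H2}
Whenever $\theta_0$ and $f$ are smooth,
\[
\|\theta(t)\|_{H^2}\leq R:=cF^{\frac{\gamma+3}{\gamma-1}},\qquad\forall t\geq t_0+2.
\]
\end{theorem}

The only information on the nonlinear term that we need is the following.

\begin{lemma}\label{lem:prod}
Let $\eps\in(0,1)$, let $\theta$ be smooth and mean-free, and let $\uu=\RR^\perp\theta$. Then
\[
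\|\uu\cdot\nabla\theta\|_{H^{1-\eps}}\leq c\|\theta\|_{L^\infty}\|\theta\|_{H^2}.
\]
\end{lemma}

\begin{proof}
An integration by parts gives
\[
\|\nabla\theta\|_{L^4}^4=-\int_\TT\theta\,\nabla\cdot\big(|\nabla\theta|^2\nabla\theta\big)\dd x
\leq3\|\theta\|_{L^\infty}\|\nabla\theta\|_{L^4}^2\|\theta\|_{H^2},
\]
which is the Gagliardo--Nirenberg inequality $\|\nabla\theta\|_{L^4}^2\leq3\|\theta\|_{L^\infty}\|\theta\|_{H^2}$. The function $\uu\cdot\nabla\theta=\nabla\cdot(\uu\theta)$ is mean-free. Using in turn \eqref{eq:sobolev}, the Leibniz rule with H\"older's inequality, and the boundedness of $\RR^\perp$, we obtain
\begin{align*}
\|\uu\cdot\nabla\theta\|_{H^{1-\eps}}
&\leq c\|\nabla(\uu\cdot\nabla\theta)\|_{L^{2/(1+\eps)}}\\
&\leq c\|\uu\|_{L^{2/\eps}}\|\nabla^2\theta\|_{L^2}+c\|\nabla\uu\|_{L^4}\|\nabla\theta\|_{L^4}\\
&\leq c\|\theta\|_{L^\infty}\|\theta\|_{H^2}+c\|\nabla\theta\|_{L^4}^2.
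\end{align*}
The two inequalities together prove the lemma.
\end{proof}

For $0<\tau\leq t$, a smooth solution satisfies Duhamel's formula
\begin{equation}\label{eq:duhamel}
\theta(t)=\e^{-\tau\Lambda^\gamma}\theta(t-\tau)+\big(I-\e^{-\tau\Lambda^\gamma}\big)\Lambda^{-\gamma}f
-\int_0^\tau\e^{-s\Lambda^\gamma}(\uu\cdot\nabla\theta)(t-s)\,\dd s.
\end{equation}
Also, since $z^{p}\e^{-z}\leq1$ for $z>0$ and $0\leq p\leq2$, Plancherel's theorem gives
\begin{equation}\label{eq:heat}
\|\e^{-s\Lambda^\gamma}\varphi\|_{H^{a+b}}\leq s^{-b/\gamma}\|\varphi\|_{H^a},\qquad s>0,\quad a\in\R,\quad 0\leq b\leq2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
By Theorem \ref{thm:Linf} and a translation in time, it suffices to assume $\|\theta(t)\|_{L^\infty}\leq M:=c_0F$ on $[0,1]$ and to bound
\[
X:=\max_{0\leq t\leq1}t^2\|\theta(t)\|_{H^2},
\]
which is finite because $\theta$ is smooth. Fix
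\[
\eps=\frac{\gamma-1}{2},\qquad\mu=1-\frac{1+\eps}{\gamma}=\frac{\gamma-1}{2\gamma}>0.
\]
We take the $H^2$ norm in \eqref{eq:duhamel}. The second term on the right contributes at most $\|f\|_{H^{2-\gamma}}\leq F$. We apply \eqref{eq:heat} with $(a,b)=(0,2)$ to the first term, and with $(a,b)=(1-\eps,1+\eps)$ to the third. By Lemma \ref{lem:prod}, for $0<\tau\leq t\leq1$,
\[
\|\theta(t)\|_{H^2}\leq\tau^{-2/\gamma}M+F+cM\int_0^\tau s^{\mu-1}\|\theta(t-s)\|_{H^2}\,\dd s.
\]
Now let $\tau=\delta t$ with $\delta\in(0,1/2]$, so that $\|\theta(t-s)\|_{H^2}\leq4X/t^2$ under the integral. Multiplying by $t^2$ and taking the supremum over $t\in(0,1]$, we arrive at
\[
X\leq\delta^{-2/\gamma}M+F+c_1M\delta^\mu X
\]
for some $c_1\geq1$. The choice $\delta=(2c_1M)^{-1/\mu}\leq1/2$ makes the last term equal to $X/2$. Consequently,
\[
X\leq2(2c_1M)^{\frac{4}{\gamma-1}}M+2F\leq cF^{\frac{\gamma+3}{\gamma-1}}.\qedhere
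\]
\end{proof}

\section{The global attractor}\label{sec:glob}

From now on $f\in L^\infty\cap H^{2-\gamma}$ and $\theta_0\in H^{2-\gamma}$ are arbitrary.

\subsection{A regular absorbing set}
We first remove the smoothness assumption from Theorem \ref{thm:H2}.

\begin{theorem}\label{thm:abs}
The ball $B_\gamma=\{\varphi\in H^2:\|\varphi\|_{H^2}\leq R\}$ is absorbing. More precisely,
\[
S_\gamma(t)\theta_0\in B_\gamma,\qquad\forall\theta_0\in H^{2-\gamma},\quad\forall t\geq2+\log\big(1+\|\theta_0\|_{L^2}^2\big).
\]
\end{theorem}

This follows from a stability estimate in $L^2$, which will also provide the invariance of the attractor.

\begin{proposition}\label{prop:cont}
Let $\theta$ and $\tilde\theta$ be solutions in the class \eqref{eq:class}, with forces $f$ and $\tilde f$. Then $\eta=\tilde\theta-\theta$ satisfies
\[
\|\eta(t)\|_{L^2}^2\leq\Big[\|\eta(0)\|_{L^2}^2+t\|\tilde f-f\|_{L^2}^2\Big]
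\exp\Big(c\int_0^t\|\theta(s)\|_{H^{2-\gamma/2}}^2\,\dd s\Big),\qquad\forall t\geq0.
\]
In particular, if $\varphi_n,\varphi\in H^{2-\gamma}$ and $\varphi_n\to\varphi$ in $L^2$, then $S_\gamma(t)\varphi_n\to S_\gamma(t)\varphi$ in $L^2$.
\end{proposition}

\begin{proof}
By H\"older's inequality and \eqref{eq:sobolev},
\begin{equation}\label{eq:tri}
\Big|\int_\TT(\vv\cdot\nabla\varphi)\psi\,\dd x\Big|
\leq\|\vv\|_{L^2}\|\nabla\varphi\|_{L^{4/\gamma}}\|\psi\|_{L^{4/(2-\gamma)}}
\leq c\|\vv\|_{L^2}\|\varphi\|_{H^{2-\gamma/2}}\|\psi\|_{H^{\gamma/2}}.
\end{equation}
By density, the integral vanishes when $\nabla\cdot\vv=0$ and $\psi=\varphi\in H^{2-\gamma/2}$. Moreover, \eqref{eq:class} and \eqref{eq:tri} show that every term of the equation
\[
\de_t\eta+\RR^\perp\tilde\theta\cdot\nabla\eta+\RR^\perp\eta\cdot\nabla\theta+\Lambda^\gamma\eta=\tilde f-f
\]
lies in $L^2(0,T;H^{-\gamma/2})$. We may therefore test it with $\eta\in L^2(0,T;H^{\gamma/2})$, and \eqref{eq:tri} gives
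\[
\frac12\ddt\|\eta\|_{L^2}^2+\|\eta\|_{H^{\gamma/2}}^2
\leq\Big[c\|\theta\|_{H^{2-\gamma/2}}\|\eta\|_{L^2}+\|\tilde f-f\|_{L^2}\Big]\|\eta\|_{H^{\gamma/2}}.
\]
By Young's inequality, $\ddt\|\eta\|_{L^2}^2\leq c\|\theta\|_{H^{2-\gamma/2}}^2\|\eta\|_{L^2}^2+\|\tilde f-f\|_{L^2}^2$, and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Convolve $\theta_0$ and $f$ with a nonnegative smooth approximate identity, and let $\theta_n$ be the corresponding smooth solutions. This increases neither $t_0$ nor $F$, so Theorem \ref{thm:H2} gives $\theta_n(t)\in B_\gamma$ for $t\geq t_0+2$. By Proposition \ref{prop:cont} with $\tilde\theta=\theta_n$, we have $\theta_n(t)\to S_\gamma(t)\theta_0$ in $L^2$. Since $B_\gamma$ is closed in $L^2$, the claim follows.
\end{proof}

\subsection{Existence and invariance}
What remains is the classical $\omega$-limit set construction (see \cite[Chapter I]{T97}). We write it out to show that continuity in $L^2$ is enough.

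\begin{proof}[Proof of Theorem \ref{thm:main}]
The ball $B_\gamma$ is compact in $H^{2-\gamma}$, so the topologies of $L^2$ and $H^{2-\gamma}$ agree on it. Let $A_\gamma$ be the set of all $L^2$ limits of sequences $S_\gamma(t_n)\varphi_n$ with $\varphi_n\in B_\gamma$ and $t_n\to\infty$. By Theorem \ref{thm:abs}, any sequence of this form eventually lies in $B_\gamma$, and so has a subsequence converging in $H^{2-\gamma}$ to a point of $A_\gamma$. Thus $A_\gamma$ is a nonempty subset of $B_\gamma$, and it is closed by a diagonal argument. Hence it is bounded in $H^2$ and compact in $H^{2-\gamma}$.

To prove invariance, let $a=\lim S_\gamma(t_n)\varphi_n\in A_\gamma$ and $t\geq0$. By Proposition \ref{prop:cont},
\[
S_\gamma(t)a=\lim S_\gamma(t+t_n)\varphi_n\in A_\gamma.
\]
Conversely, a subsequence of $S_\gamma(t_n-t)\varphi_n$ converges to some $b\in A_\gamma$, and the same proposition gives $S_\gamma(t)b=a$. Therefore $S_\gamma(t)A_\gamma=A_\gamma$.

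To prove attraction, let $B\subset H^{2-\gamma}$ be bounded in $L^2$. Theorem \ref{thm:abs} provides $t_B$ with $S_\gamma(t_B)B\subset B_\gamma$. For any $\psi_n\in B$ and $t_n\to\infty$, the sequence $S_\gamma(t_n)\psi_n=S_\gamma(t_n-t_B)S_\gamma(t_B)\psi_n$ then has a subsequence converging in $H^{2-\gamma}$ to a point of $A_\gamma$. This proves \eqref{eq:attr}.

Finally, if $A'$ is another compact invariant set that attracts bounded sets, then
\[
\dist_{H^{2-\gamma}}(A',A_\gamma)=\dist_{H^{2-\gamma}}(S_\gamma(t)A',A_\gamma)\to0\qquad\text{as }t\to\infty.
\]
Hence $A'\subset A_\gamma$, and the opposite inclusion follows by symmetry.
\end{proof}

\subsection{Optimal regularity}
We finish with a second look at Duhamel's formula.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $g=\Lambda^{-\gamma}f\in H^2$, let $\sigma\in(0,\gamma-1)$, and pick $\eps\in(0,\gamma-1-\sigma)$. For smooth $\theta_0$ and $f$, formula \eqref{eq:duhamel} with $\tau=1$ reads
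\[
\theta(t)-g=\e^{-\Lambda^\gamma}\big[\theta(t-1)-g\big]-\int_0^1\e^{-s\Lambda^\gamma}(\uu\cdot\nabla\theta)(t-s)\,\dd s.
\]
By \eqref{eq:heat}, Lemma \ref{lem:prod} and Theorems \ref{thm:Linf} and \ref{thm:H2},
\[
\|\theta(t)-g\|_{H^{2+\sigma}}\leq R+F+cFR\int_0^1s^{-(1+\eps+\sigma)/\gamma}\,\dd s=:R_\sigma<\infty,\qquad\forall t\geq t_0+3.
\]
The approximation in the proof of Theorem \ref{thm:abs} extends this bound to all admissible $\theta_0$ and $f$. Thus the set $\{\varphi:\|\varphi-g\|_{H^{2+\sigma}}\leq R_\sigma\}$ absorbs every subset of $H^{2-\gamma}$ that is bounded in $L^2$, and by invariance it contains $A_\gamma$. This set is compact in $H^2$, so the $H^{2-\gamma}$ and $H^2$ metrics are uniformly equivalent on it. Compactness and attraction in $H^2$ follow.

For the last assertion, take
\[
f(x)=\sum_{j\geq1}j^{-1}2^{-(2-\gamma)j}\cos(2\pi2^jx_1)\in L^\infty\cap H^{2-\gamma}.
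\]
Then $g\notin H^{2+\sigma}$ for every $\sigma>0$. Since $A_\gamma-g\subset H^{2+\sigma}$ for all small $\sigma>0$, no element of $A_\gamma$ belongs to $H^s$ with $s>2$.
\end{proof}

\end{document}
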